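# Data-Efficient Minimax Quickest Change Detection with Look-Back

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax quickest change detection is considered when only a fraction $\beta$ of the pre-change observations may be read, and an observation remains available for $B$ slots after it arrives. The case $B=0$ is on-off observation control, for which the delay is shown to exceed its full-data optimum by order $1/\beta$. With an unlimited buffer and mean time to false alarm $\gamma$, the excess under Lorden's criterion is shown to be $\beta^{-1}\gamma^{-\kappa(\beta)}$, up to a power of $2+\beta\log\gamma$. The exponent $\kappa$ is explicit and equals $\beta/(1-\beta)$ for a Gaussian mean shift. It is attained by an algorithm called LB-CuSum. For bounded likelihood ratios the excess is exactly zero above a sharp value of $\beta$ smaller than one. A sharp threshold in $(\beta,B,\gamma)$, separating vanishing from diverging excess, is obtained for both Lorden's and Pollak's criteria. In particular, the fraction of the data that optimal detection must read is asymptotically $\frac{D(f_1\|f_0)}{D(f_0\|f_1)}\frac{\log\log\gamma}{\log\gamma}$.

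## I. Introduction

In quickest change detection, independent observations $\{X_n\}$ have density $f_0$ before an unknown time $\nu$ and density $f_1$ from then on. An alarm is to be raised soon after $\nu$, while the mean time to false alarm is kept at or above $\gamma$. The standard minimax measures of delay are those of Lorden [1] and Pollak [2]. The CuSum algorithm [3] is exactly optimal for the first [4]. Variants of the Shiryaev–Roberts algorithm are optimal up to $o(1)$ for the second [2], [5]. All of these algorithms read every observation.

Banerjee and Veeravalli [6] added a bound $\beta$ on the fraction of observations used before the change. Their DE-CuSum algorithm sleeps whenever the evidence points to no change. Its delay exceeds that of CuSum by $O(1/\beta)$, so it is first-order optimal for fixed $\beta$. Composite alternatives are treated in [7]. For a related monitoring model with $\beta$ of order $1/\log\gamma$, Cao [8] recently found the optimal delay up to $O(\log\log\gamma)$. It contains an additive waiting cost proportional to $1/\beta$.

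In these works a skipped observation is lost. Often, however, recording is cheap, and the cost lies in transmitting, assaying or labeling. A skipped observation can then be read later, once there is reason for suspicion. In this paper we ask how much of the data optimal detection needs to read, and allow each observation to wait $B$ slots in a buffer. Let $\Delta$ be the excess of the minimax delay over its full-data value, and put $I=D(f_1\|f_0)$ and $J=D(f_0\|f_1)$. We prove the following.

1. For $B=\infty$ and Lorden's criterion, $\Delta$ equals $\beta^{-1}\gamma^{-\kappa(\beta)}$ up to a power of $2+\beta\log\gamma$, uniformly in $\beta$ (Theorem 3). Here $\kappa(\beta)$ is the positive root of
$$(1-\beta)\log\int f_1^{1+\kappa}f_0^{-\kappa}=(1+\kappa)\beta J. \tag{1}$$
2. If $\log(f_1/f_0)$ has a finite essential supremum $\bar z$, then for large $\gamma$ this excess is zero when $\beta>\bar z/(\bar z+J)$ and positive when $\beta<\bar z/(\bar z+J)$ (Theorem 4).
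3. For both criteria and every $B$, as $\beta\to0$, the excess passes from diverging to vanishing when $\beta J\min\{B,I^{-1}\log\gamma\}$ crosses $\log(1/\beta)$ (Theorem 6). The threshold is attained by a reading rule that does not depend on $f_1$.

The lower bounds hold for all randomized adaptive policies, including on-off policies. The upper bounds need the buffer, and may read many observations in one slot.

Sampling control without look-back also appears in dynamic sampling [9], asynchronous communication [10] and multi-stream detection [11]. Subsampling of a stored series for offline estimation of change points is studied in [12]. Our results have close analogues in string matching. There, scanning backward avoids reading the whole text [13], and a pattern of length $m$ requires reading a fraction of order $(\log m)/m$ of a random text [14].

Section II reviews the CuSum and DE-CuSum algorithms. Sections III–V contain the formulation, the LB-CuSum algorithm and its analysis. Section VI treats finite buffers. Proofs of the lemmas are in the appendix.

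## II. The CuSum and DE-CuSum Algorithms

### A. The model and the CuSum algorithm

The laws $f_0\ne f_1$ are mutually absolutely continuous, on a space with a countably generated $\sigma$-field. We write $\mathbb P_\nu$ for the law with change at $\nu$ and $\mathbb P_\infty$ for the law with no change. Let
$$Z_n=\log\frac{f_1(X_n)}{f_0(X_n)},\qquad S_n=\sum_{k=1}^nZ_k,\qquad \psi(\theta)=\log\mathbb E_\infty e^{\theta Z_1}.$$
We assume throughout that $\psi$ is finite on an open interval containing $[0,1]$.

The letters $c$ and $K$ denote positive constants that may change from line to line. Unless other parameters have been fixed, they depend only on $f_0$, $f_1$ and the number $\beta_1$ introduced below. Let $\rho=\mathbb E_\infty e^{Z_1/2}=\mathbb E_1e^{-Z_1/2}<1$. Then for $y\ge0$,
$$\sum_{n\ge0}\mathbb P_1(S_n\le y)\le\sum_{n\ge0}\min\{1,e^{y/2}\rho^n\}\le K(1+y). \tag{2}$$

The CuSum algorithm is given by $C_0=0$, $C_n=(C_{n-1}+Z_n)^+$ and $\tau_C=\inf\{n:C_n>D\}$. We parametrize the false alarm constraint by $\gamma=\mathbb E_\infty\tau_C$. If $Z_1$ has no atoms, every large $\gamma$ is of this form. It is standard [1], [15] that the worst-case delay of $\tau_C$ is $\mathbb E_1\tau_C$, and that
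$$e^D\le\gamma\le Ke^D,\qquad \mathbb E_1\tau_C\le D/I+K. \tag{3}$$

### B. Insights from the DE-CuSum algorithm

The DE-CuSum statistic moves by $Z_n$ when $X_n$ is read and by a design constant $\mu$ when it is skipped. Its duty cycle is about $\mu/(\mu+J)$ [6].

Our starting point is to view $\mu$ as a value imputed to the missing $Z_n$. If $\mu=\psi(\theta)/\theta$, then $e^{\theta\mu}=\mathbb E_\infty e^{\theta Z_n}$. The imputed sum therefore tracks an exponential moment of the true sum, and so bounds the chance that the unread data hide a CuSum alarm.

This suggests linking three parameters by
$$\theta=1+\kappa,\qquad \mu=\frac{\psi(\theta)}{\theta},\qquad \beta=\frac{\mu}{\mu+J}, \tag{4}$$
which is equation (1). Let $\theta\ge1$ range over the interior of the domain of $\psi$. By strict convexity, $\theta\psi'(\theta)-\psi(\theta)>0$. Hence (4) defines a smooth increasing function $\kappa(\beta)$ on an interval $[0,\bar\beta)$, and
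$$\kappa(\beta)\sim\beta J/I\quad\text{as }\beta\to0.$$
We fix $\beta_1<\bar\beta$. On $[0,\beta_1]$ the function $\kappa$ is Lipschitz and $c\beta\le\kappa(\beta)\le K\beta$.

For a Gaussian mean shift, $J=I$ and $\psi(\theta)=I\theta(\theta-1)$, so $\kappa(\beta)=\beta/(1-\beta)$ and $\bar\beta=1$. If $\bar z=\operatorname{ess\,sup}Z_1$ is finite, then $\psi(\theta)/\theta\uparrow\bar z$ and $\bar\beta=\bar z/(\bar z+J)$.

## III. Data-Efficient Minimax Formulation with a Buffer

At time $n$ a policy may read any of the observations $X_k$ with $n-B\le k\le n$. It reads them one at a time, each choice depending on all the values read so far and on independent randomization. It then stops or continues.

Let $\tau\ge1$ be the stopping time and $N$ the number of distinct observations read. Let $\mathcal F_n$ be generated by $X_1,\dots,X_n$, whether read or not, and by the randomization used up to time $n$. Define
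$$\mathsf{WADD}=\sup_\nu\operatorname{ess\,sup}\mathbb E_\nu[(\tau-\nu+1)^+\mid\mathcal F_{\nu-1}],\qquad \mathsf{CADD}=\sup_\nu\mathbb E_\nu[\tau-\nu+1\mid\tau\ge\nu],$$
and the pre-change duty cycle
$$\mathsf{PDC}=\mathbb E_\infty N/\mathbb E_\infty\tau .$$

**Problem 1.** Minimize $\mathsf{WADD}$ subject to $\gamma\le\mathbb E_\infty\tau<\infty$ and $\mathsf{PDC}\le\beta$.

**Problem 2.** Minimize $\mathsf{CADD}$ subject to the same constraints.

Let $\Delta_L(\gamma,\beta,B)$ and $\Delta_P(\gamma,\beta,B)$ be the values of Problems 1 and 2 minus their values at $\beta=1$. Both are nonnegative. We write $t=\mathbb E_\infty\tau$ throughout.

*Remark 1.* Our $\mathsf{PDC}$ is the long-run fraction of observations read when the policy restarts after each false alarm. In [6] the duty cycle is instead a limit as $n\to\infty$, conditional on $\tau\ge n$. That limit cannot support a converse, because it can be made zero at arbitrarily small cost. One runs CuSum until a very late fixed time, and afterwards reads nothing and stops in each slot with probability close to one.

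We use three elementary facts. The *record* of a policy consists of its randomization, the indices and values it has read, and $\tau$.

- **(F1)** Given the record, the unread observations are independent and have their original laws. This is because the occurrence of a given record does not depend on the values left unread.
- **(F2)** Whether $X_k$ is read by a given time does not depend on $X_k$. So under $\mathbb P_\infty$ each read contributes $-J$ to the expected sum of the $Z_k$ that are read.
- **(F3)** If $\mathsf{WADD}\le w<\infty$, then from any history the policy stops within $\lceil2w\rceil$ slots with probability at least $1/2$ when the new data follow $f_1$. By absolute continuity, the probability under $f_0$ is also bounded away from zero. Hence $t<\infty$.

## IV. The LB-CuSum Algorithm

For any policy, let
$$\hat C_n=\max\{S_n-S_j:\ 0\le j\le n,\ X_{j+1},\dots,X_n\text{ have all been read by time }n\}.$$
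The policy can compute $\hat C_n$, and $\hat C_n\le C_n$.

**Algorithm 1 (LB-CuSum, $B=\infty$).** Fix $\mu,h,a,D>0$ and set $W_0=0$. At each time $n\ge1$:

1. If $W_{n-1}<h$, *skip* $X_n$ and set $Y_n=\mu$. Otherwise read $X_n$ and set $Y_n=Z_n$. Put $W_n=(W_{n-1}+Y_n)^+$.
2. Let $k\le n$ be the latest unread index, if there is one. If $S_n-S_k>a$, read $X_k$ and repeat this step.
3. Stop if $\hat C_n>D$.

Step 1 is the control of DE-CuSum, shifted upward by $h$ and without the reset on waking. Step 2 is the look-back. The sum it tests involves only observations already read, and the values it retrieves do not affect $W_n$.

## V. Analysis and Design of the LB-CuSum Algorithm

### A. Meeting the false alarm and PDC constraints

Let $\varepsilon_h=\mathbb E_\infty(-Z_1-h)^+$. Our assumption on $\psi$ gives $\varepsilon_h\le Ke^{-ch}$.

**Theorem 1.** *For Algorithm 1, $\gamma\le t<\infty$. If $\varepsilon_h<J$, then*
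$$\mathsf{PDC}\le\frac{\mu}{\mu+J-\varepsilon_h}+e^{-a}.$$

*Proof.* Since $\hat C_n\le C_n$, we have $\tau\ge\tau_C$. Choose $z>0$ with $\mathbb P_\infty(Z_1>z)>0$. A sufficiently long run of observations with $Z_n>z$ forces a stop from any state, so $t<\infty$.

Let $t_1$ be the mean number of reads in Step 1. The conditional mean increment of $W$ is $\mu$ at a skip and at most $-J+\varepsilon_h$ at a read. Therefore
$$0\le\mathbb E_\infty W_\tau\le\mu(t-t_1)-(J-\varepsilon_h)t_1,$$
which gives the first term.

Step 2 reads $X_k$ only if $\tau\ge k$ and $\sup_{n\ge k}(S_n-S_k)>a$. These events are independent. The second has probability at most $e^{-a}$, because $e^{S_n}$ is a $\mathbb P_\infty$-martingale. So Step 2 reads at most $e^{-a}t$ observations on average. ∎

### B. WADD of the LB-CuSum algorithm

**Theorem 2.** *Let $\theta=1+\kappa>1$, $\mu=\psi(\theta)/\theta$ and $a\le D$. Then for Algorithm 1,*
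$$\mathsf{WADD}\le\mathbb E_1\tau_C+K\left(1+a+\kappa^{-1}\right)e^{\theta(h+\mu)+\kappa a-\kappa D}.$$

*Proof.* Condition on $\mathcal F_{\nu-1}$ with $\tau\ge\nu$, and renumber time so that $\nu=1$. Now $W_0\ge0$ is arbitrary, while $S_n$, $C_n$ and $\tau_C$ start afresh. We let Step 1 run forever. Let $G_n$ be the maximum of $C_k$ over the skipped indices $1\le k\le n$, with $G_n=0$ if there are none.

We first show that
$$C_n>\max\{D,G_n+a\}\quad\Longrightarrow\quad\tau\le n. \tag{5}$$
Let $j$ be the last zero of $C$ before $n$. Every skipped $k\in(j,n]$ satisfies $S_n-S_k=C_n-C_k>a$. Thus all such $k$ have been read by the end of Step 2 at time $n$, and $\hat C_n\ge S_n-S_j>D$.

Next we bound the tail of $G_\infty$. The process
$$M_n=\exp\Big(\kappa S_n-\theta\sum_{i=1}^nY_i\Big)$$
is a $\mathbb P_1$-martingale. Indeed, its factor at a read is $e^{-Z_n}$, which has mean one. Its factor at a skip is $e^{\kappa Z_n-\theta\mu}$, which has mean $e^{\psi(\theta)-\theta\mu}=1$.

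Suppose that $n$ is skipped and $C_n>x\ge0$, and let $j$ be the last zero of $C$ before $n$. Then
$$S_n-S_j>x,\qquad\sum_{i=j+1}^nY_i\le W_n-W_j<h+\mu .$$
Hence $M_n/M_j>e^{\kappa x-\theta(h+\mu)}$. Apply the maximal inequality from each $j$ with $C_j=0$. Since $C_j=0$ implies $S_j\le0$, (2) gives
$$\mathbb P_1(G_\infty>x)\le Ke^{\theta(h+\mu)-\kappa x}. \tag{6}$$

Finally we count the times $n$ with $\tau_C\le n<\tau$. By (5), applied at $\tau_C$ and at $n$, each of them satisfies $G_n>D-a$ and $C_n\le G_n+a$. For $i\ge0$ let $x_i=D-a+i/\kappa$, and let $\sigma_i$ be the first skipped time at which $C$ exceeds $x_i$. If $G_n\in(x_i,x_{i+1}]$, then $n\ge\sigma_i$ and
$$S_n-S_{\sigma_i}\le C_n-C_{\sigma_i}\le a+1/\kappa .$$
By (2) and the strong Markov property,
$$\mathbb E_1(\tau-\tau_C)^+\le K(1+a+1/\kappa)\sum_{i\ge0}\mathbb P_1(G_\infty>x_i).$$
By (6) the sum is dominated by a geometric series, and the theorem follows. ∎

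### C. A lower bound for all policies

The first lemma is a quantitative form of the theorem of Moustakides [4], and its proof uses his weighting of the change points. It charges a policy for each slot in which it continues although the full-data CuSum statistic is above the threshold.

**Lemma 1.** *Every $\{\mathcal F_n\}$-stopping time with $\gamma\le t<\infty$ satisfies*
$$\mathsf{WADD}\ge\mathbb E_1\tau_C+\frac1t\,\mathbb E_\infty\sum_{n<\tau}\big(e^{C_n}-e^D\big)^+ .$$

In particular, the value of Problem 1 at $\beta=1$ is $\mathbb E_1\tau_C$.

The second lemma shows that such slots cannot be avoided. The charge is convex in the evidence collected between successive unread observations. So no policy does better than collecting exactly $-\mu$ in every gap.

**Lemma 2.** *Let $x$ be sufficiently large and $e^{-x/3}\le\beta\le\beta_1$. For any $B$, every policy with $\mathsf{PDC}\le\beta$ and $e^{3x/4}\le t<\infty$ satisfies*
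$$\frac1t\,\mathbb E_\infty\sum_{n<\tau}\big(e^{C_n}-e^x\big)^+\ge\frac c\beta\,e^{-\kappa(\beta)x}.$$

### D. Design and optimality of the LB-CuSum algorithm

**Theorem 3.** *For all sufficiently large $\gamma$ and all $\beta\in[\gamma^{-1/4},\beta_1]$,*
$$c\,\frac{\gamma^{-\kappa(\beta)}}{\beta}\ \le\ \Delta_L(\gamma,\beta,\infty)\ \le\ K(2+\beta\log\gamma)^{K}\,\frac{\gamma^{-\kappa(\beta)}}{\beta}.$$
*The upper bound is attained by Algorithm 1. If $Z_1$ is bounded below, the power $K$ can be replaced by $K\beta$. The bounds then agree up to a constant factor whenever $\beta\log\log\gamma$ is bounded.*

*Proof.* The lower bound follows from Lemmas 1 and 2 with $x=D$, together with (3).

For the upper bound, put $\delta=1/(2+\beta D)$ and $\beta'=(1-\delta)^2\beta$, and choose
$$\mu=\frac{J\beta'}{1-\beta'},\qquad a=\log\frac1{\delta\beta},\qquad h=K\log\frac1\delta,$$
with $K$ large enough that $\varepsilon_h\le\delta J$. For large $\gamma$ we have $a\le D$. By Theorem 1,
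$$\mathsf{PDC}\le\beta'/(1-\delta)+\delta\beta=\beta .$$

Theorem 2 applies with $\kappa'=\kappa(\beta')$. Since $\beta'\ge\beta/4$ and $\beta-\beta'\le2/D$, we have $\kappa'\ge c\beta$ and $\kappa'D\ge\kappa(\beta)D-K$. Also $\beta a\le1+\beta\log(1/\delta)$. Hence
$$(1+a+1/\kappa')\,e^{\kappa'a-\kappa'D}\le K\beta^{-1}\delta^{-K\beta}e^{-\kappa(\beta)D}.$$
The remaining factor $e^{(1+\kappa')(h+\mu)}$ is at most $K\delta^{-K}$. If $Z_1$ is bounded below, a constant $h$ gives $\varepsilon_h=0$, and this factor is bounded. Now use (3). ∎

For example, when a Gaussian mean shifts, the optimal excess delay is $\gamma^{-1+o(1)}$ if half the data are read, and $\gamma^{-1/3+o(1)}$ if a quarter are read. For bounded likelihood ratios the excess can disappear altogether.

**Theorem 4.** *Let $\bar z=\operatorname{ess\,sup}Z_1<\infty$, fix $\beta>0$, and let $\gamma$ be sufficiently large. If $\beta>\bar z/(\bar z+J)$, Algorithm 1 can be designed so that $\mathsf{PDC}\le\beta$ and $\tau=\tau_C$ almost surely. Thus $\Delta_L(\gamma,\beta,\infty)=0$. If $\beta<\bar z/(\bar z+J)$, then $\Delta_L(\gamma,\beta,\infty)>0$.*

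*Proof.* The second claim follows from Theorem 3. For the first, take $\mu=\bar z$, and choose $h$ and $a$ so large that Theorem 1 gives $\mathsf{PDC}\le\beta$. Since $Y_n\ge Z_n$, we have $W_n\ge C_n$, and so $G_\infty\le h+\mu$. The implication (5) holds for every $\mu$. It gives $\tau\le\tau_C$ once $D\ge a+h+\mu$. ∎

For a change from Bernoulli$(0.1)$ to Bernoulli$(0.9)$, the critical fraction in Theorem 4 is $5/9$.

## VI. Trade-off Between Duty Cycle and Buffer Length

We now allow any $B\in\{0,1,\dots,\infty\}$ and treat both criteria. In this section $\beta_1\le1/4$, $\gamma^{-1/4}\le\beta\le\beta_1$, and $\gamma$ is large.

### A. A lower bound for finite buffers

Let $U_\nu$ be the number of indices in $[\nu,\tau]$ that are never read, and put $\bar U=t^{-1}\sum_\nu\mathbb E_\nu U_\nu$. The next lemma shows that late alarms and unread post-change observations each add to the delay. It weights $\nu$ by $\mathbb P_\infty(\tau\ge\nu)$, as in [5].

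**Lemma 3.** *Let $\gamma'=\gamma\max\{1,1/I\}$. Every policy with $\gamma\le t<\infty$ satisfies*
$$\mathsf{CADD}\ge\frac{\log\gamma}I-K+\max\Big\{\frac1t\,\mathbb E_\infty\sum_{n<\tau}\big(e^{C_n}-\gamma'\big)^+,\ \frac{\bar U}2\Big\}.$$

**Lemma 4.** *If in addition $\mathsf{PDC}\le\beta$, then $\bar U\ge c\beta^{-1}e^{-\beta JB/(1-2\beta)}$.*

**Theorem 5.** *For every $B$,*
$$\min\{\Delta_L,\Delta_P\}\ge\frac c\beta\Big(e^{-\beta JB/(1-2\beta)}+\gamma^{-\kappa(\beta)}\Big)-K .$$

*Proof.* Combine Lemmas 3 and 4 with Lemma 2 at $x=\log\gamma'$. We have $\mathsf{WADD}\ge\mathsf{CADD}$, and by (3) both full-data values are at most $I^{-1}\log\gamma+K$. ∎

For $B=0$ the excess is at least $c/\beta-K$. So without a buffer, the order $1/\beta$ of the DE-CuSum bound cannot be improved.

### B. A reading rule that does not use $f_1$

Let $\Pi_1,\Pi_2,\dots$ be finite partitions of the sample space, each refining the previous one, that generate its $\sigma$-field. Repeating partitions if necessary, assume $|\Pi_m|\le m^{1/4}$. The rule below uses a goodness-of-fit test in the manner of Hoeffding [16].

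**Algorithm 2.** Put $m=\lceil\sqrt{\log(1/\beta)}\,\rceil$, $p=\lceil(m+1)/\beta\rceil$ and $b=\min\{B,\lfloor\beta^{-2}\rfloor\}$.

1. At each of the times $p,2p,\dots$ start a test, which reads the observations as they arrive. It quits at the first $j\ge m$ for which the empirical law of its $j$ observations on $\Pi_m$ is within $\ell_1$-distance $m^{-1/4}$ of the law induced by $f_0$.
2. Call time $n$ *open* if some test has read at least $p$ observations and has not quit. At an open time, read all of $X_{n-b},\dots,X_n$.

Renumber time so that the change occurs at time 1, and let the rule run forever. Let $L$ be the last time $n\ge1$ that is not open, with $L=0$ if there is none.

**Lemma 5.** *For small $\beta$, Algorithm 2 has $\mathsf{PDC}\le\beta$ with any stopping rule for which $t<\infty$. For each fixed $\varepsilon\in(0,1)$, uniformly in the pre-change history,*
$$\mathbb E_1e^{(1-\varepsilon)\beta JL}\le\beta^{-o(1)}\quad\text{as }\beta\to0 .$$

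Define
$$\Theta=\frac{\beta J\min\{B,\ I^{-1}\log\gamma\}}{\log(1/\beta)} .$$
The Shiryaev–Roberts statistic with head start $r$ is given by $R_0^r=r$ and $R^r_n=(1+R^r_{n-1})e^{Z_n}$. Let $T^r=\inf\{n\ge1:R_n^r\ge e^D\}$.

**Lemma 6.** *Let $\gamma\to\infty$ and $\beta\to0$ with $\liminf\Theta>1$, and let $D=\log\gamma+O(1)$. Fix an integer $\ell\ge0$ and a number $r_1\ge0$. Let $T$ be either $\tau_C$ or $T^r$ with $r\le r_1$. Suppose that*

- *(i) $\tau\le T$ whenever $L<\min\{T,b-\ell\}$;*
- *(ii) $\tau\le n$ whenever $n>L$ and $S_n-S_L>D$.*

*Then $\mathbb E_1(\tau-T)^+\to0$, uniformly in $r$ and in the pre-change history.*

### C. The sharp threshold

For Problem 2 we use the following results of Tartakovsky, Pollak and Polunchenko [5, Section 3]. Suppose that $Z_1$ has no atoms. Let $V=\sum_{k\ge1}e^{-S_k}$ and $g(r)=\mathbb E_1\log(1+r+V)$. Let $R_\infty$ have the limiting $\mathbb P_\infty$-law of $R^0_n$. There are constants $\zeta>0$ and $\chi$ such that, for fixed $r$ and as $D\to\infty$,
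$$\mathbb E_\infty T^r\sim e^D/\zeta,\qquad\mathbb E_1T^r=\frac{D+\chi-g(r)}I+o(1). \tag{7}$$
Moreover, the full-data value of Problem 2 is
$$\frac{\log(\zeta\gamma)+\chi-\mathbb E\,g(R_\infty)}I+o(1). \tag{8}$$

**Theorem 6.** *Let $\gamma\to\infty$ and $\beta\to0$ with $\beta\ge\gamma^{-1/4}$, and let $B$ vary arbitrarily.*

*(a) If $\limsup\Theta<1$, then $\Delta_L\to\infty$ and $\Delta_P\to\infty$.*

*(b) If $\liminf\Theta>1$, then $\Delta_L\to0$ and $\Delta_P=O(1)$. If also $Z_1$ has no atoms, then $\Delta_P\to0$.*

*Proof.* (a) Since $\kappa(\beta)\sim\beta J/I$, Theorem 5 bounds both quantities from below by $\beta^{\Theta-1+o(1)}-K$.

(b) Use Algorithm 2, and stop at the first open time with $\hat C_n>D$. Then $\tau\ge\tau_C$.

Condition on the pre-change history. All observations after $L$ are read on arrival. If $L<b-\ell$, then all those with indices from $1-\ell$ to $L$ are read by time $L+1$. So Lemma 6 applies with $\ell=0$ and with $T$ the CuSum time restarted at the change. It gives $\mathsf{WADD}\le\mathbb E_1\tau_C+o(1)$. By (F3) and Lemma 5 the policy is feasible, and hence $\Delta_L\to0$. By (3) and Lemma 3, $\Delta_P=O(1)$.

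Now suppose that $Z_1$ has no atoms. Fix $\varepsilon>0$, $\ell$ and $r_1$, and take $e^D=(1+\varepsilon)\zeta\gamma$. The policy first simulates $X_{1-\ell},\dots,X_0$ from $f_0$ and treats them as read, at no cost. It runs Algorithm 2 and stops at the first open time $n$ at which
$$\sum_je^{Z_j+\dots+Z_n}\ge e^D .$$
The sum is over those $j\in[1-\ell,n]$ for which $X_j,\dots,X_n$ have all been read.

This policy stops no earlier than the Shiryaev–Roberts algorithm with the simulated head start. By (7) and Fatou's lemma, $t\ge\gamma$ for large $\gamma$. Let $r_\nu$ be the Shiryaev–Roberts statistic of the $\ell$ observations preceding $\nu$. As above, Lemma 6 gives, uniformly on $\{\tau\ge\nu\}$,
$$\mathbb E_\nu[\tau-\nu+1\mid\mathcal F_{\nu-1}]\le\mathbb E_1T^r\big|_{r=\min\{r_\nu,r_1\}}+o(1). \tag{9}$$
In particular $\mathsf{WADD}\le KD$, and the policy is feasible.

It remains to control the law of $r_\nu$ given $\tau\ge\nu$. We show by induction that, for large $D$,
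$$\mathbb P_\infty(\tau=n\mid\tau\ge n)\le e^{-D/2}\quad\text{for all }n. \tag{10}$$
By Markov's inequality and a change of measure,
$$\mathbb P_\infty(\tau=n)\le e^{-D}\sum_{j=1-\ell}^n\mathbb P_j(\tau\ge n),$$
where for $j\le0$ the change also affects the simulated observations. Let $k=\lceil2KD\rceil$. By (F3), for $j\ge1$,
$$\mathbb P_j(\tau\ge n)\le2^{-\lfloor(n-j)/k\rfloor}\,\mathbb P_\infty(\tau\ge j),$$
and the bound for $j=1$ also holds for $j\le0$. The induction hypothesis gives
$$\mathbb P_\infty(\tau\ge j)\le(1-e^{-D/2})^{-(n-j)}\,\mathbb P_\infty(\tau\ge n).$$
Summing over $j$, the left side of (10) is at most $K(k+\ell)e^{-D}\le e^{-D/2}$.

The variable $r_\nu$ is independent of $\{\tau\ge\nu-\ell\}$. By (10), its law given $\tau\ge\nu$ is therefore within $\ell e^{-D/2}$ in total variation of the $\mathbb P_\infty$-law of $R^0_\ell$. By (7) and monotonicity, $\mathbb E_1T^r-D/I$ is bounded on $[0,r_1]$ uniformly in large $D$. So (9) and bounded convergence give
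$$\mathsf{CADD}\le\frac{D+\chi-\mathbb E_\infty\,g(\min\{R_\ell^0,r_1\})}I+o(1).$$
Finally, $R_\ell^0$ increases in law to $R_\infty$. Compare with (8), and let $\ell,r_1\to\infty$ and $\varepsilon\to0$. ∎

**Corollary 1.** *Let $B\ge I^{-1}\log\gamma$ and $\beta=u\log\log\gamma/\log\gamma$ for a fixed $u>0$. Then conclusion (a) of Theorem 6 holds if $u<I/J$, and conclusion (b) holds if $u>I/J$.*

*Remark 2.* Algorithm 2 also serves when the post-change density is only known to lie in a finite set $\mathcal G$. Stop at the first open time at which one of the $|\mathcal G|$ statistics $\hat C_n$ exceeds $\log(|\mathcal G|\gamma)$. At that time the Shiryaev–Roberts statistics sum to at least $|\mathcal G|\gamma$, so $t\ge\gamma$. By Lemma 6, $\mathsf{WADD}\le I^{-1}\log\gamma+O(1)$ simultaneously for every member of $\mathcal G$ with $\liminf\Theta>1$.

## VII. Conclusions and Future Work

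The delay penalty of order $1/\beta$ in data-efficient change detection comes from discarding the skipped observations. When they can be retrieved, the penalty falls by the factor $\gamma^{-\kappa(\beta)}$, and no policy achieves a better exponent. The control of DE-CuSum, combined with a backward scan, attains this exponent. For small $\beta$, the full-data delay is recovered once both the buffer length and the detection time exceed $\log(1/\beta)/(\beta J)$ by a fixed factor.

We have not determined the power of $2+\beta\log\gamma$ in Theorem 3, the behavior at $\Theta=1$, or the best exponent in $B$ at fixed $\beta$. A limit on the number of reads per slot is also left for future work.

## Appendix

### Proof of Lemma 1

Let $A=e^D$, $d=\mathbb E_1\tau_C$, $Q_0=0$ and $Q_n=\max\{Q_{n-1},1\}e^{Z_n}$. By induction,
$$e^{C_n}=\max\{Q_n,1\}=\sum_{k=0}^n(1-Q_k)^+e^{S_n-S_k}.$$
A change of measure then gives
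$$\mathbb E_\infty\sum_{n<\tau}e^{C_n}=\sum_{k\ge0}\mathbb E_\infty\Big[(1-Q_k)^+\,\mathbb E_{k+1}[(\tau-k)^+\mid\mathcal F_k]\Big]\le\mathsf{WADD}\cdot\mathbb E_\infty\sum_{k<\tau}(1-Q_k)^+. \tag{11}$$
For $\tau_C$ this is an equality with $\mathsf{WADD}=d$, because $C_k=0$ whenever the weight is positive.

Let $\phi(x)=d(1-x)^+-\min\{\max\{x,1\},A\}$, which is bounded and nonincreasing. Define $v(x)=0$ for $x>A$, and
$$v(x)=\mathbb E_\infty\Big[\sum_{n<\tau_C}(\phi(Q_n)+\eta)\,\Big|\,Q_0=x\Big]\quad\text{for }x\le A,$$
where $\eta$ is chosen so that $v(A)=0$. The function $v$ is bounded. The equality case of (11) gives $v(0)=\eta\gamma$.

We claim that $v$ is nonnegative and nonincreasing. Run two chains from $x\le y\le A$ on the same data, and let $\sigma$ be the time at which the upper one exceeds $A$. The chains stay ordered, so
$$v(x)\ge v(y)+\mathbb E_\infty v(Q^x_\sigma). \tag{12}$$
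Take $y=A$. With some probability $\pi>0$ the upper chain enters $[0,1]$ before $\sigma$, and the two chains then merge. So $v_*=\inf v\le0$ satisfies $v_*\ge(1-\pi)v_*$, which forces $v_*=0$. Now (12) gives monotonicity. In particular $\eta\ge0$.

It follows that, for all $x$,
$$\phi(x)+\eta+\mathbb E_\infty v(\max\{x,1\}e^{Z_1})\le v(x).$$
Indeed, equality holds for $x\le A$, and for $x>A$ the left side is at most its value at $A$, which is zero. Summing up to $\tau$,
$$\mathbb E_\infty\sum_{n<\tau}\phi(Q_n)\le v(0)-\eta t\le0 .$$
Combining this with (11) yields
$$(\mathsf{WADD}-d)\,\mathbb E_\infty\sum_{n<\tau}(1-Q_n)^+\ge\mathbb E_\infty\sum_{n<\tau}(e^{C_n}-A)^+ .$$
The expectation on the left lies in $[1,t]$, which proves the lemma. ∎

### Proof of Lemma 2

Let $\kappa,\theta,\mu$ correspond to $\beta$ through (4). Let $w=\lceil K_0(x+1/\beta)\rceil$, where the constant $K_0$ is chosen in the last step.

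*Convexity.* Let $i_1<\dots<i_U$ be the indices in $[1,\tau]$ that are never read, and put $i_0=0$. Let $r_j$ be the sum of $Z_i$ over $i_{j-1}<i<i_j$. For $y\in\mathbb R^w$ define
$$H(y_0,\dots,y_{w-1})=\mathbb E_\infty\Big(\exp\max_{1\le l\le w}\sum_{q=0}^{l-1}(Z_{q+1}+y_q)-e^x\Big)^+ .$$
This function is finite, convex, and nondecreasing in each coordinate.

For $w\le j<U$ we have $i_j<\tau$ and $C_{i_j}\ge\max_{1\le l\le w}(S_{i_j}-S_{i_{j-l}})$. By (F1) and Jensen's inequality,
$$\mathbb E_\infty\sum_{n<\tau}(e^{C_n}-e^x)^+\ge\mathbb E_\infty\sum_{j=w}^{U-1}H(r_j,\dots,r_{j-w+1})\ge u\,H(\bar y), \tag{13}$$
where
$$u=\mathbb E_\infty(U-w)^+\ge(1-\beta)t-w\ge ct,\qquad\bar y_q=\frac1u\,\mathbb E_\infty\sum_{j=w}^{U-1}r_{j-q}.$$

*The mean evidence per gap.* By (F2), the sum of all the read $Z_i$ has mean at least $-J\beta t$. The sum defining $\bar y_q$ omits the read terms in at most two subintervals of $[1,\tau]$. Together these subintervals contain at most $w$ unread indices.

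On any subinterval, the sum of all the $Z_i$ is at most $C^*=\max_{n\le\tau}C_n$. So by (F1), the sum of the omitted terms has mean at most $2\mathbb E_\infty C^*+wJ$. A union bound over starting points gives $\mathbb P_\infty(C^*>y)\le te^{-y}$, and hence $\mathbb E_\infty C^*\le1+\log t$. Therefore
$$\bar y_q\ge-\frac{J\beta t+2+2\log t+wJ}{(1-\beta)t-w}\ge-\mu-K\,\frac{w+\log t}t\ge-\mu-\frac1w .$$
The last step uses $w\le Ke^{x/3}$ and $t\ge e^{3x/4}$. With $M=\max_{1\le l\le w}(S_l-\mu l)$, we obtain
$$H(\bar y)\ge\mathbb E_\infty(e^{M-1}-e^x)^+\ge\int_x^{x+1/\beta}e^y\,\mathbb P_\infty(M>y+1)\,dy. \tag{14}$$

*Tilting.* Tilt each increment by the density $e^{\theta(Z_n-\mu)}$. Under the tilted law, the increments of $S_l-\mu l$ have mean $\psi'(\theta)-\mu\ge c$ and second moment at most $K$.

Lorden's inequality [17] bounds the mean overshoot over any level by the ratio of the second moment to the mean. Consider a level $0\le y\le x+1+1/\beta$. If $K_0$ is large, Wald's identity and Markov's inequality show that, with tilted probability at least $1/2$, the walk passes $y$ by time $w$ with overshoot at most $K$. Undoing the tilt gives $\mathbb P_\infty(M>y)\ge ce^{-\theta y}$.

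Since $\kappa\le K\beta$, the right side of (14) is at least $c\beta^{-1}e^{-\kappa x}$. Substitute this in (13). ∎

### Proof of Lemma 3

Assume $\mathsf{CADD}<\infty$ and write $R_n=R_n^0$. Since $\sum_\nu\mathbb P_\infty(\tau\ge\nu)=t$, a change of measure gives
$$\mathsf{CADD}\ge\bar d:=\frac1t\sum_\nu\mathbb E_\nu(\tau-\nu+1)^+=\frac1t\,\mathbb E_\infty\sum_{n<\tau}(1+R_n).$$
Optional stopping of $R_n-n$ gives $\mathbb E_\infty R_\tau=t$.

The conditional mean of $\sqrt{R_{n+1}}$ is at most $\rho(1+\sqrt{R_n})$. Hence $\mathbb E_\infty\sum_{n<\tau}\sqrt{R_n}\le\rho t/(1-\rho)$, and so
$$\mathbb E_\infty\sum_{n<\tau}\big(1+\log(1+R_n)\big)\le Kt. \tag{15}$$

Let $F_0(r)=r\log r$. Let $F_1$ equal $F_0$ on $[0,\gamma]$, and equal the tangent $r(1+\log\gamma)-\gamma$ beyond $\gamma$. Both functions satisfy $F_i(1+r)-F_i(r)\le1+\log(1+r)$. Moreover,
$$\mathbb E_\infty F_0(re^{Z_1})-F_0(r)=Ir,\qquad\mathbb E_\infty F_1(re^{Z_1})-F_1(r)\le I\min\{r,\gamma'\}.$$
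In the second relation, the bound $Ir$ holds because $F_0-F_1$ is convex. For $r\ge\gamma$ the left side is also at most $\gamma\le I\gamma'$, because $F_1$ exceeds the tangent by at most $\gamma$.

Sum these increments up to $\min\{\tau,n\}$, and use (15) and Fatou's lemma. This gives
$$\mathbb E_\infty F_0(R_\tau)\le Kt+It\bar d,\qquad\mathbb E_\infty F_1(R_\tau)\le Kt+I\,\mathbb E_\infty\sum_{n<\tau}\min\{1+R_n,\gamma'\}. \tag{16}$$
As $F_1$ lies above the tangent, $\mathbb E_\infty F_1(R_\tau)\ge t\log\gamma$. Since $1+R_n\ge e^{C_n}$, the first bound of the lemma follows.

For the second bound, let $\pi_l=(1-e^{-I/2})e^{-Il/2}$ for $l\ge0$. Let $\Lambda_l$ be the likelihood ratio of the last $l$ unread observations in $[1,\tau]$, and put $M=\sum_{l=0}^{\tau-N}\pi_l\Lambda_l$. By (F1), $\mathbb E_\infty M\le1$. Nonnegativity of relative entropy gives
$$\mathbb E_\infty F_0(R_\tau)-t\log t\ge\mathbb E_\infty[R_\tau\log M]=\sum_\nu\mathbb E_\nu[\log M;\tau\ge\nu].$$
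Under $\mathbb P_\nu$, given the record, the last $U_\nu$ unread observations are independent with density $f_1$. Keeping only the term $l=U_\nu$ of $M$, the last sum is at least $tI\bar U/2-Kt$. Now use the first inequality of (16). ∎

### Proof of Lemma 4

We may assume $B<\infty$. Fix an integer $0\le s<1/\beta$. Draw $\nu$ with probability $\mathbb P_\infty(\tau\ge\nu)/t$. Then draw the data either from $\mathbb P_\infty(\cdot\mid\tau\ge\nu)$ or from $\mathbb P_\nu(\cdot\mid\tau\ge\nu)$. Let $P$ and $P'$ be the two resulting joint laws of $\nu$ and the record up to time $\min\{\tau,\nu+s+B\}$.

By (F2), $D(P\|P')$ is at most $J$ times the mean number of reads with index in $[\nu,\nu+s+B]$. Each read is counted for at most $s+B+1$ values of $\nu$. Hence
$$D(P\|P')\le\beta J(B+s+1)\le\beta JB+2J .$$

Let $\mathcal E_s$ be the event that $\nu+s\le\tau$ and $X_{\nu+s}$ is never read. It is determined by the truncated record, because $X_{\nu+s}$ is unavailable after time $\nu+s+B$. Also
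$$P(\mathcal E_s)\ge1-\beta-s/t\ge1-2\beta .$$
The data processing inequality gives
$$(1-2\beta)\log\frac1{P'(\mathcal E_s)}\le\beta JB+2J+\log2 .$$
Since $\bar U\ge\sum_{s<1/\beta}P'(\mathcal E_s)$, the lemma follows. ∎

### Proof of Lemma 5

Apply Hoeffding's inequality to each union of cells of $\Pi_m$. It shows that, under $\mathbb P_\infty$, a test survives $j\ge m$ observations with probability at most
$$q_j=2^{m^{1/4}}e^{-j/(2\sqrt m)} .$$
Step 2 reads something new only when some test has just survived its $p$th observation. We charge those reads to that test. For small $\beta$, the mean charge per test is at most
$$m+\sum_{j\ge m}q_j+bq_p\le m+1 .$$
The charge of the test started at $ip$, if that test is run to completion, is independent of $\{\tau\ge ip\}$. Hence $\mathbb E_\infty N\le(m+1)t/p\le\beta t$.

For the second claim, fix $l$ such that the divergence of $f_0$ from $f_1$ on $\Pi_l$ exceeds $(1-\varepsilon/4)J$. For large $m$, quitting at $j$ forces the log-likelihood ratio of $f_0$ to $f_1$, computed on $\Pi_l$, to be at least $(1-\varepsilon/2)Jj$. By Markov's inequality this has $\mathbb P_1$-probability at most $e^{-(1-\varepsilon/2)Jj}$.

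Let $\lambda=(1-\varepsilon)\beta J$, so that $\lambda p\le(1-\varepsilon)J(m+2)$. For small $\beta$, the duration $u$ of a test started after the change satisfies
$$\mathbb E_1[e^{\lambda(u+p)};u<\infty]\le e^{\lambda p}\sum_{j\ge m}e^{\lambda j-(1-\varepsilon/2)Jj}\le\tfrac12 .$$

Follow the first test started after the change. If it quits, follow the next test to start after that, and so on. These tests use disjoint data. Once one of them never quits, every time from its $p$th observation onward is open. Thus $L\le2p+\sum_i(u_i+p)$, where the sum is over the followed tests that quit. Consequently
$$\mathbb E_1e^{\lambda L}\le2e^{2\lambda p}=e^{O(m)}=\beta^{-o(1)} .\qquad∎$$

### Proof of Lemma 6

Define
$$\xi_1=\log(1+r_1+V),\qquad\xi_2=\sup_{j\ge0}(S_j-2Ij),\qquad\xi_3=\sup_{j\ge0}\big(Ij/2-S_{T+j}+S_T\big).$$
Under $\mathbb P_1$ each has an exponential tail, uniformly in $D$. For $\xi_1$ this follows from $\mathbb E_1\sqrt V\le\sum_k\rho^k$. The other two are suprema of random walks with negative drift and a finite exponential moment.

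For either choice of $T$ we have $S_T\ge D-\xi_1$. Hence
$$S_{T+j}-S_L\ge D+Ij/2-2IL-\xi_1-\xi_2-\xi_3 .$$
By (ii), it follows that
$$\tau-T\le4L+1+2(\xi_1+\xi_2+\xi_3)/I. \tag{17}$$
By Lemma 5, for each fixed $q$ the right side has $L^q$ norm at most $\beta^{-1-o(1)}$.

Choose $\delta\in(0,1)$ with $\liminf\Theta>1+3\delta$, and put
$$n_0=\lceil(1+\delta)\log(1/\beta)/(\beta J)\rceil .$$
Eventually $b-\ell\ge n_0$ and $D\ge(1+\delta)In_0$. By (i), $\tau>T$ then requires $L\ge n_0$ or $T\le n_0$.

By Lemma 5 with small $\varepsilon$, the first event has probability at most $\beta^{1+\delta/2}$. The second implies $\max_{j\le n_0}S_j+\xi_1\ge(1+\delta)In_0$. By the maximal form of Chernoff's bound, its probability is at most $Ke^{-cn_0}=o(\beta^2)$. Hölder's inequality and (17) now give
$$\mathbb E_1(\tau-T)^+\le\beta^{-1+(1+\delta/2)(1-1/q)-o(1)},$$
which tends to zero when $q$ is large. ∎

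## References

[1] G. Lorden, "Procedures for reacting to a change in distribution," *Ann. Math. Statist.*, vol. 42, pp. 1897–1908, 1971.

[2] M. Pollak, "Optimal detection of a change in distribution," *Ann. Statist.*, vol. 13, pp. 206–227, 1985.

[3] E. S. Page, "Continuous inspection schemes," *Biometrika*, vol. 41, pp. 100–115, 1954.

[4] G. V. Moustakides, "Optimal stopping times for detecting changes in distributions," *Ann. Statist.*, vol. 14, pp. 1379–1387, 1986.

[5] A. G. Tartakovsky, M. Pollak, and A. S. Polunchenko, "Third-order asymptotic optimality of the generalized Shiryaev–Roberts changepoint detection procedures," *Theory Probab. Appl.*, vol. 56, 2012; arXiv:1005.1129.

[6] T. Banerjee and V. V. Veeravalli, "Data-efficient quickest change detection in minimax settings," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1211.3729.

[7] T. Banerjee and V. V. Veeravalli, "Data-efficient minimax quickest change detection with composite post-change distribution," arXiv:1410.3450, 2014.

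[8] Y. Cao, "The cost of selective labeling in sequential risk monitoring," arXiv:2611.00576, 2026.

[9] D. Assaf and Y. Ritov, "Dynamic sampling procedures for detecting a change in the drift of Brownian motion: A non-Bayesian model," *Ann. Statist.*, vol. 17, pp. 793–800, 1989.

[10] V. Chandar and A. Tchamkerten, "Sampling constrained asynchronous communication: How to sleep efficiently," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[11] Q. Xu, Y. Mei, and G. V. Moustakides, "Optimum multi-stream sequential change-point detection with sampling control," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[12] Z. Lu, M. Banerjee, and G. Michailidis, "Intelligent sampling for multiple change-points in exceedingly long time series with rate guarantees," arXiv:1710.07420, 2017.

[13] R. S. Boyer and J. S. Moore, "A fast string searching algorithm," *Commun. ACM*, vol. 20, pp. 762–772, 1977.

[14] A. C. Yao, "The complexity of pattern matching for a random string," *SIAM J. Comput.*, vol. 8, pp. 368–387, 1979.

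[15] D. Siegmund, *Sequential Analysis: Tests and Confidence Intervals*. Springer, 1985.

[16] W. Hoeffding, "Asymptotically optimal tests for multinomial distributions," *Ann. Math. Statist.*, vol. 36, pp. 369–401, 1965.

[17] G. Lorden, "On excess over the boundary," *Ann. Math. Statist.*, vol. 41, pp. 520–527, 1970.
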